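\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal O}
\newcommand{\bV}{\mathbb V}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\tB}{\widetilde B}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\begin{document}

\title[Extension of pluricanonical forms]{Matsumura's extension problem for pluricanonical forms in degenerations with one K\"ahler fiber}
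\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32J18, 32G20, 32J27, 14D06}
\keywords{Plurigenera, non-K\"ahler degeneration, nef canonical bundle, variation of Hodge structure, extension of sections}

\begin{abstract}
We solve Matsumura's extension problem with no K\"ahler or Fujiki assumption on the total space or on the central fiber. Consider a degeneration over a disk whose canonical bundle is nef on the central fiber, and suppose that a single smooth fiber is K\"ahler with semiample canonical bundle. We prove that the canonical bundle is relatively semiample near the central fiber, and that all pluricanonical sections on the central fiber extend. The central fiber may be nonreduced, and its components need not lie in Fujiki's class $\mathscr C$. By the recently announced K\"ahler abundance theorem, it suffices that the canonical bundle of the one K\"ahler fiber be nef. The key step shows that the Hodge metric of the relative Iitaka fibration is semipositive over the whole disk, up to a function of the parameter.
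\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout this paper, a \emph{degeneration} is a proper surjective holomorphic map $\pi:X\to\Delta$ with connected fibers from a connected complex manifold of dimension $n+1\geq2$ to the unit disk. The central fiber $X_0$ is the divisor of $t\circ\pi$, with its multiplicities. A fiber is \emph{smooth} if $\pi$ is a submersion along it. A line bundle on a compact Hermitian manifold $(V,\gamma)$ is \emph{nef} if, for each $\varepsilon>0$, it has a smooth metric with curvature at least $-\varepsilon\gamma$. We say that $K_X$ is \emph{nef on $X_0$} if its pullback to a resolution of each irreducible component of $(X_0)_{\rm red}$ is nef.

The following problem of S. Matsumura is a degenerate counterpart of Siu's conjecture on the invariance of plurigenera.

\begin{problem}[{\cite[Problem 1.8]{Mat22}}]\label{problem}
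Suppose that $\pi$ is a K\"ahler morphism, that $X_0$ is a simple normal crossing divisor, and that $K_X$ is $\pi$-nef. Does each section of $mK_X|_{X_0}$ extend to a neighborhood of $X_0$?
\end{problem}

For smooth K\"ahler morphisms, the problem was solved by J. Chen--S. Rao--K. Wang \cite[Theorem 1.2]{CRW26a} and by F. Deng--J. Ning--Z. Wang--X. Zhou \cite{DNWZ26}. Nefness was then removed from the smooth case by Y. Li--M. P\u{a}un--Z. Wang--X. Zhou \cite{LPWZ26} when $X$ is K\"ahler, and by Z. Hu--K. Liu \cite{HL26a} when all fibers are K\"ahler.

For simple normal crossing $X_0$, Chen--Rao--Wang \cite[Theorem 1.2]{CRW26b} solved the problem for all \emph{Fujiki} degenerations, that is, those bimeromorphic over $\Delta$ to a K\"ahler one. They also proved that $K_X$ is relatively semiample if $\pi$ is K\"ahler and one smooth fiber has abundant canonical bundle \cite[Theorem 1.5]{CRW26b}. In each of these results, the components of $X_0$ belong to Fujiki's class $\mathscr C$.

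\subsection{The one-parameter degeneration case}

Even projective manifolds can degenerate to simple normal crossing divisors with no component in class $\mathscr C$, while $K_X$ remains nef (Example~\ref{ex-nonfujiki}). Our main result covers all such degenerations. Nefness is the only condition that it imposes at the central fiber.

\begin{theorem}[{see Theorems~\ref{thm-semiample} and~\ref{thm-extension}}]\label{thm-main}
Let $\pi:X\to\Delta$ be a degeneration such that $K_X$ is nef on $X_0$. Assume that one smooth fiber is K\"ahler and has semiample canonical bundle. Then the following statements hold.
\begin{enumerate}[(i)]
\item $K_X$ is $\pi$-semiample over a neighborhood of $0$.
\item For each integer $m\geq1$, the restriction map
\[
H^0(X,mK_X)\longrightarrow H^0(X_0,mK_X|_{X_0})
\]
is surjective.
\end{enumerate}
\end{theorem}

The K\"ahler fiber may lie anywhere in the disk. It may also be replaced by an open set of smooth fibers in class $\mathscr C$ with semiample canonical bundle. Nefness on $X_0$ is clearly necessary for (i). Without the assumption on a smooth fiber, (ii) fails even if $\pi$ is smooth and $K_X$ is $\pi$-semiample (Example~\ref{ex-twistor}).

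OpenAI has announced that a nef canonical bundle on a compact K\"ahler manifold is semiample \cite{OAI26a,OAI26b}; see also \cite[Corollary 1.2]{HL26b}. Theorem~\ref{thm-main} does not depend on this abundance theorem. We use it only in the two corollaries below, and only for one fiber.

\begin{corollary}\label{cor-nef}
Let $\pi:X\to\Delta$ be a degeneration such that $K_X$ is nef on each fiber. If one smooth fiber is K\"ahler, then \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm-main} hold.
\end{corollary}

For Fujiki degenerations, \cite[Theorem 1.2]{CRW26b} needs no abundance, and it also treats higher cohomology. We have not obtained the higher degrees in the present generality.

\begin{question}
In the situation of Theorem~\ref{thm-main}, is the restriction map $H^q(X,mK_X)\to H^q(X_0,mK_X|_{X_0})$ surjective for $q\geq1$?
\end{question}

\subsection{The smooth family case}

Applying Corollary~\ref{cor-nef} at each point of the disk, we see that the K\"ahler morphism in \cite[Theorem 1.2]{CRW26a} can be replaced by a single K\"ahler fiber.

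\begin{corollary}\label{cor-smooth}
Let $f:X\to\Delta$ be a smooth proper family of connected complex manifolds with $K_{X_t}$ nef for each $t$. If one fiber is K\"ahler, then every pluricanonical section on every fiber extends to $X$, and $P_m(X_t)$ is constant on $\Delta$ for each $m\geq1$.
\end{corollary}

To prove Theorem~\ref{thm-main}, we cannot use $L^2$ estimates or the minimal model program on $X$. We work instead on the base $Y$ of the relative Iitaka fibration, which is projective over $\Delta$. This follows the canonical bundle formula method of Y. Kawamata \cite{Ka85}, O. Fujino--S. Mori \cite{FM00} and F. Ambro \cite{Am05}.

The main difficulty is the positivity of the moduli part. The Hodge structures involved are known to be polarizable only along $Y_t$, and only for $t$ near the K\"ahler parameter. We split off a factor depending on $t$ alone. We then propagate the polarization of the remaining factor to the whole punctured disk, by the Schwarz lemma and a Hartogs argument. This step is related to C. Simpson's theorem on the non-abelian Noether--Lefschetz locus of a projective family \cite[\S~12]{Si97}.

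Several other ideas are borrowed. The comparison of vertical divisors by Gauduchon degrees appears in \cite[Lemma 2.2]{HL26b}. Finite generation is used to prove semiampleness in \cite[\S~5]{CRW26b}. The descent of polar parts extends an argument going back to M. Raynaud \cite{Ra70}, and the use of cyclic covers goes back to M. Levine \cite{Lv83}.

The paper is organized as follows. Section~\ref{sec-prelim} constructs a suitable model of the relative Iitaka fibration, and Section~\ref{sec-hodge} proves the positivity of its Hodge metric. Section~\ref{sec-semiample} derives a canonical bundle formula and proves relative semiampleness. Section~\ref{sec-extension} proves the extension theorem and gives the two examples.

\section{Some preliminary results}\label{sec-prelim}

We write $dd^c=\sqrt{-1}\,\partial\bar\partial$ and $\Delta^*=\Delta\setminus\{0\}$, and we use additive notation for line bundles.

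\subsection{Results used in the proof}

\begin{theorem}[{\cite[Corollary 1.10]{Lv83}}]\label{thm-levine}
Consider a smooth proper family over a disk whose fibers $X_t$ are in class $\mathscr C$. If the general member of $|\ell K_{X_{t_0}}|$ is smooth (possibly empty), then each section of $\ell K_{X_{t_0}}$ extends to a neighborhood of $X_{t_0}$.
\end{theorem}

\begin{theorem}[{\cite[Corollary 1.5 and Theorem 1.7]{Mat22}}]\label{thm-matsumura}
Let $g:Y\to\Delta$ be a projective surjective morphism from a connected manifold. Let $F$ be a line bundle on $Y$ with a singular metric that has semipositive curvature and trivial multiplier ideal. Then $R^qg_*(K_Y+F)$ is torsion free for each $q$. It vanishes for $q>0$ if the curvature dominates a K\"ahler form.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{DHP24}, \cite{Fu22}}]\label{thm-fg}
Let $g:Y\to\Delta$ be a projective morphism from a manifold, and let $(Y,\Xi)$ be a klt pair with $\Xi$ a $\bQ$-divisor. Then the algebra $\bigoplus_{k\ge0}g_*\cO_Y(\lfloor k(K_Y+\Xi)\rfloor)$ is locally finitely generated.
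\end{theorem}

\begin{definition}
A degeneration satisfies \emph{condition} (H) if there is a nonempty open set $S\subset\Delta$ such that, for each $t\in S$, the fiber $X_t$ is smooth, lies in class $\mathscr C$, and has semiample canonical bundle.
\end{definition}

Suppose that one smooth fiber is K\"ahler with semiample canonical bundle. Nearby fibers are K\"ahler by \cite{KS60}, and their canonical bundles are semiample by Bertini's theorem and Theorem~\ref{thm-levine}. Thus (H) holds, and it suffices to prove Theorem~\ref{thm-main} under (H).

An \emph{admissible shrinking} replaces $\Delta$ by a relatively compact simply connected domain that contains $0$ and meets $S$. We identify this domain with the unit disk, fixing $0$. By taking a thin neighborhood of an arc, we can avoid any given discrete subset of $\Delta$, apart from the point $0$. Admissible shrinking preserves (H).

Nefness enters only through the next lemma.

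\begin{lemma}\label{lem-degree}
Assume that $K_X$ is nef on $X_0$. Let $\nu:V\to X$ be a holomorphic map from a compact irreducible reduced space, with image in $X_0$. Then no positive multiple of $\nu^*K_X$ is isomorphic to $\cO_V(-G)$ with $G$ a nonzero effective Cartier divisor.
\end{lemma}

\begin{proof}
Replace $V$ by a connected compact manifold that maps onto it and on which $\nu$ factors through a resolution of a component of $X_0$. Then $\nu^*K_X$ is nef, and the pullback of $G$ is still nonzero. Choose a Hermitian form $\gamma$ on $V$ with $dd^c\gamma^{\dim V-1}=0$ \cite{Ga77}. The integral of a curvature form of $\nu^*K_X$ against $\gamma^{\dim V-1}$ does not depend on the metric. It is nonnegative by nefness. If $G$ existed, it would be negative by the Poincar\'e--Lelong formula.
\end{proof}

\subsection{A model of the relative Iitaka fibration}

\begin{proposition}\label{prop-model}
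Assume \textup{(H)} and that $K_X$ is nef on $X_0$. After an admissible shrinking, there are an integer $\ell\geq1$ such that $\ell K_X$ is generated on $X\setminus X_0$ by global sections, and maps
\[
X\xleftarrow{\ \mu\ }Z\xrightarrow{\ \phi\ }Y\xrightarrow{\ g\ }\Delta,
\qquad \pi\circ\mu=g\circ\phi,
\]
with the following properties.
\begin{enumerate}[$(1)$]
\item $Y$ is a manifold, and $g$ is projective with connected fibers of dimension $r$. The space $Z$ is normal and $\mu$ is a proper modification. The map $\phi$ is proper and surjective, and all its fibers are connected of dimension $d=n-r$.
\item $\mu^*(\ell K_X)\cong\phi^*L$ for a line bundle $L$. The $\bQ$-line bundle $N:=\frac1\ell L$ is big on the general fiber of $g$, and it has nonnegative degree on each curve in $Y_0$.
\item There is a simple normal crossing divisor $\Sigma\supset(Y_0)_{\rm red}$ with the following properties. Put $B:=Y\setminus\Sigma$. Then $\mu$ identifies $\phi^{-1}(B)$ with an open set $X_B\subset X$, the map $\phi$ is smooth over $B$, and all the sheaves $R^q\phi_*(\Omega^p_{X_B/B}\otimes K_{X_B/B}^{-1})$ are locally free. Moreover, $L-\ell K_Y$ has a meromorphic section $\vartheta$ without zeros or poles on $B$.
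\item Over $\Delta^*$, the map $g$ and its restrictions to the strata of $\Sigma$ are submersions.
\end{enumerate}
If $K_X$ is generated by global sections, one can take $\ell=1$.
\end{proposition}

\begin{proof}
\step{1. The fibration}
There is an $\ell$ such that $\ell K_{X_t}$ is free for uncountably many $t\in S$. Base change holds for $\pi_*(\ell K_X)$ outside a discrete set. Hence the relative base locus of $\ell K_X$ misses some fiber, so its image in $\Delta$ is discrete. After an admissible shrinking, finitely many global sections generate $\ell K_X$ on $X\setminus X_0$.

Let $X'$ be the normalized blowup of their base ideal, and let $X'\to Y'\to\mathbb P^a\times\Delta$ be the Stein factorization of the induced map. We apply flattening \cite{Hi75} and resolution, shrinking admissibly. This gives a projective modification $Y\to Y'$ with $Y$ smooth, such that the normalization $Z$ of the main component of $X'\times_{Y'}Y$ is equidimensional over $Y$. Since $Y$ is normal, the fibers of $\phi:Z\to Y$ are connected. This gives (1). We have
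\[
\mu^*(\ell K_X)\cong\phi^*A+E,
\]
where $A$ is the pullback of $\cO(1)$ and $E$ is an effective Cartier divisor lying over $0$. The bundle $A$ is big on the general fiber of $g$. If $K_X$ is generated, we take $\ell=1$ and $E=0$.

\step{2. Descent of $E$}
Let $P$ be a component of $Y_0$, and write $\phi^*P=\sum m_jQ_j$. By equidimensionality, each $Q_j$ maps onto $P$. Let $e_j$ be the coefficient of $Q_j$ in $E$, and put $\lambda_P:=\max_je_j/m_j$. For general $y\in P$, the $\bQ$-Cartier divisor $E':=\lambda_P\phi^*P-E$ is effective near $\phi^{-1}(y)$. It omits some $Q_j$. Since $y$ is general, its support does not contain $\phi^{-1}(y)$.

Suppose that the ratios $e_j/m_j$ are not all equal. Then $E'$ meets $\phi^{-1}(y)$. By connectedness, some irreducible component $V$ of this fiber meets $\operatorname{Supp}E'$ without being contained in it. On $V$ we have $\mu^*(\ell K_X)\sim_\bQ-E'$, contrary to Lemma~\ref{lem-degree}.

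Thus $E=\phi^*(\sum_P\lambda_PP)$. After replacing $\ell$ by a multiple, we obtain $L$, and it is big on the general fiber.

\step{3. Nefness of $N$}
Suppose that $L\cdot C<0$ for an irreducible curve $C\subset Y_0$, with normalization $C'$. Then a multiple of $-L|_{C'}$ is a nonzero effective divisor. Its pullback to a component of $Z\times_YC'$ dominating $C'$ contradicts Lemma~\ref{lem-degree}. This proves (2).

\step{4. The open set $B$}
The section $\vartheta$ exists because $Y$ is projective over a disk. The sheaves in (3) extend to the coherent sheaves $R^q\phi_*(\Omega^p_{Z/Y}\otimes\mu^*K_X^{-1}\otimes\phi^*K_Y)$ on $Y$. So the conditions in (3) hold outside a proper analytic subset of $Y$. By blowing up, we turn this subset, together with $Y_0$, into a simple normal crossing divisor. We replace $Z$ by the normalized main component of its base change, which preserves (1) and (2). A last admissible shrinking gives (4).
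\end{proof}

We keep this notation for the rest of the paper. By (4), $B\to\Delta^*$ is a differentiable fiber bundle whose fibers $B_t$ are connected quasi-projective manifolds.

\section{Positivity of the Hodge metric}\label{sec-hodge}

\subsection{Complex variations of Hodge structure}

Let $\kappa_M$ denote the infinitesimal Kobayashi pseudometric of a complex manifold $M$. Consider a polarized complex variation of Hodge structure on $M$, with Hodge metric $h$ and Higgs field $\theta$. We use the following standard facts; see \cite{GS69,Sc73} for (a)--(c).

\begin{enumerate}[(a)]
\item We have $|\theta|_h\leq C\kappa_M$, with $C$ depending only on the rank. Hence $|d\log|e|_h^2|\leq C'\kappa_M$ for each nonzero flat section $e$. Also, if the top step of the Hodge filtration is a line bundle, its curvature lies between $0$ and $C'\kappa_M^2$.
\item For a flat section $e$, the function $|e|^2_h$ is plurisubharmonic. Indeed, its Levi form is $2(|\theta e|^2+|\theta^*e|^2)$.
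\item The period domain is open in the flag manifold. On it, $\det h$ is constant in a fixed basis $(e_\alpha)$, and $\sum_\alpha|e_\alpha|_h^2$ is an exhaustion function.
\item \cite[1.12--1.13]{De87} If $M$ is quasi-projective, the local system is semisimple. Write it as $\bigoplus\bV_i\otimes W_i$, with $\bV_i$ irreducible and pairwise nonisomorphic. Then each $\bV_i$ carries a polarizable variation, and each $W_i$ a constant Hodge structure, such that this is a decomposition of variations.
\end{enumerate}

\subsection{The variation attached to $\phi$}

The section $\vartheta$ trivializes $\ell K_{X_B/B}$. Its local $\ell$-th roots span a rank one local system with finite monodromy. Let $\mathbb L$ be the dual local system, so that $\mathbb L\otimes\cO=K_{X_B/B}^{-1}$, and put $\bV:=R^d\phi_*\mathbb L$. This is a direct summand of the cohomology of a finite \'etale cover of $X_B$.

For $t\in S\setminus\{0\}$, the fibers of $\phi$ over $B_t$ are in class $\mathscr C$. So the relative Hodge--de Rham spectral sequence of $\mathbb L$ degenerates over a nonempty open subset of $B$. Its $E_1$-terms are locally free, so it degenerates over all of $B$. We obtain a filtration $F^\bullet$ of $\bV\otimes\cO_B$ by subbundles, which satisfies Griffiths transversality.

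The top step $F^d$ is a line bundle. It has a frame $\sigma$ given by the section $1$ of $K_{X_B/B}\otimes\mathbb L=\cO$. For the flat Hermitian form $Q(a,b)=\sqrt{-1}^{\,d^2}\int a\wedge\bar b$, we have
\[
Q(\sigma,\sigma)(y)=\int_{\phi^{-1}(y)}|\vartheta|^{2/\ell}>0\qquad\text{for each }y\in B.
\]

For $t\in S\setminus\{0\}$, the restriction $\bV|_{B_t}$ is a polarizable variation. To see this, take a K\"ahler modification of $X_t$. Over a dense Zariski open subset of $B_t$, pullback embeds $\bV$ in the cohomology of a smooth K\"ahler family, which gives a polarization there. This flat nondegenerate form extends to $B_t$. It is a polarization everywhere, since the Hodge decomposition is continuous on $B_t$.

\begin{proposition}\label{prop-hodge}
There are smooth closed real $(1,1)$-forms $\Theta$ on $B$ and $\beta$ on $\Delta^*$ such that
\[
-dd^c\log Q(\sigma,\sigma)=\Theta+g^*\beta,
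\qquad 0\leq\Theta\leq C\kappa_B^2 .
\]
\end{proposition}

\begin{proof}
Let $\tD\to\Delta^*$ be the universal cover, and put $\tB:=B\times_{\Delta^*}\tD$. Let $\widetilde S\subset\tD$ be the preimage of $S$. Each fiber $\tB_t$ is a deformation retract of $\tB$. By (d), we may therefore write $\bV=\bigoplus\bV_i\otimes W_i$ on $\tB$, with each $\bV_i$ irreducible on every fiber.

\step{1. Splitting off a factor that depends only on $t$}
Let $t\in\widetilde S$. Since $F^d$ has rank one, it lies in a single summand $\bV_i\otimes W_i$ along $\tB_t$. Let $\bV'$ be the sum of the other summands. By (d), along $\tB_t$ we have
\begin{equation}\label{eq-tensor}
F^p=\Bigl(\sum_{a+b=p}G^a\otimes J^b\Bigr)\oplus F'^p,
\end{equation}
where $G^\bullet$, $J^\bullet$ and $F'^\bullet$ are filtrations of $\bV_i$, $W_i$ and $\bV'$, and $J^\bullet$ is constant along $\tB_t$. We number them so that $G^d$ and $J^0$ are lines, $G^{d+1}=0$, $J^1=0$ and $F'^d=0$.

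The three filtrations are determined by $F^\bullet$. Indeed, $F^d$ determines the two lines; then $G^p=\{v:v\otimes J^0\subset F^p\}$, and $J^\bullet$ is recovered in the same way. So, for fixed $i$ and fixed ranks, \eqref{eq-tensor} is an equivariant closed embedding of a product of three flag manifolds into the flag manifold of $\bV$.

There are finitely many choices of $i$ and of the ranks, and each defines a closed condition on $t$. Hence one choice, say with $i=1$, holds on a nonempty open set $S_0\subset\widetilde S$. By the identity theorem, \eqref{eq-tensor} then holds on all of $\tB$, with holomorphic filtrations, and $J^\bullet$ depends only on $t$. Choose a holomorphic frame $w:\tD\to W_1$ of $J^0$. Then
\[
\sigma=\sigma_1\otimes w(t)
\]
for a holomorphic frame $\sigma_1$ of $G^d$.

The filtration $G^\bullet$ satisfies Griffiths transversality in all directions on $\tB$. Indeed, for a section $v$ of $G^p$ and a holomorphic vector field $\xi$,
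\[
\nabla_\xi v\otimes w+v\otimes\partial_\xi w\in F^{p-1}\cap(\bV_1\otimes W_1)\subset G^{p-1}\otimes W_1,
\]
and hence $\nabla_\xi v\in G^{p-1}$.

Let $Q_1$ be a polarization of $(\bV_1,G^\bullet)$ along one fiber over $S_0$, positive on $G^d$. It is a flat form on $\tB$. By Schur's lemma, $Q$ restricts to $Q_1\otimes Q_2$ on $\bV_1\otimes W_1$, for some Hermitian form $Q_2$ on $W_1$. Thus
\begin{equation}\label{eq-product}
Q(\sigma,\sigma)=Q_1(\sigma_1,\sigma_1)\,Q_2(w,w).
\end{equation}
The left side never vanishes, so both factors are positive everywhere. By Schur's lemma again, a polarization of $\bV_1$ along any fiber over $S_0$ is a real multiple of $Q_1$. Hence $Q_1$ polarizes $G^\bullet$ along all these fibers.

Let $\Omega\subset\tB$ be the open set on which $Q_1$ polarizes $G^\bullet$. Let $S_1\supset S_0$ be the interior of $\{t:\tB_t\subset\Omega\}$. Fix a point $t_1$ in the closure of $S_1$. The next two steps show that $t_1\in S_1$.

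\step{2. The fiber $\tB_{t_1}$ lies in $\Omega$}
Take $b\in\tB_{t_1}$ and finitely many loops generating $\pi_1(\tB_{t_1},b)$. Choose $t_j\in S_1$ tending to $t_1$. A local differentiable trivialization moves these loops to loops in $\tB_{t_j}$, based at points $b_j\to b$. They stay in a compact subset of $\tB$, on which $g$ is a submersion. So their Kobayashi lengths in $\tB_{t_j}$ are bounded.

Let $h_j$ be the Hodge metric at $b_j$, transported flatly to $\bV_{1,b}$. By (a), the monodromy operators of the chosen loops have bounded $h_j$-norms. By Burnside's theorem, they generate the algebra $\operatorname{End}(\bV_{1,b})$. Hence every fixed endomorphism has bounded $h_j$-norm.

Applying this to the matrix units of a basis, we see that $h_j$ is uniformly equivalent to a scalar multiple of a fixed metric. The scalars are bounded above and below, because $\det h_j$ is constant. By (c), the flags $G^\bullet(b_j)$ stay in a compact subset of the period domain. Thus $b\in\Omega$.

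\step{3. The nearby fibers lie in $\Omega$}
By (b) and (c), $\sum_\alpha|e_\alpha|_h^2$ is plurisubharmonic on $\Omega$ for a local flat basis, and it tends to $+\infty$ at the boundary of $\Omega$ in $\tB$. So $\Omega$ is locally pseudoconvex in $\tB$.

Near a point of $\Sigma$ over $t_1$, choose a polydisk $U$ with coordinates $(y_1,\ldots,y_r,t)$, in which $\Sigma=\{y_1\cdots y_k=0\}$ and the $y$-radii exceed $1$. Since $U\setminus\Sigma$ is pseudoconvex, each component of $\Omega\cap U$ is a domain of holomorphy. Put
\[
T:=\{|y_i|=1\text{ for }i\leq k,\ \ |y_i|\leq1\text{ for }i>k\}.
\]
By Step 2, there is a disk $\delta$ centered at $t_1$ such that $T\times\bar\delta\subset\Omega$. Let $\Omega'$ be the component of $\Omega\cap U$ containing this set. Choose a closed disk $\delta'\subset\delta\cap S_1$. Then $\Omega'$ contains all the points of $U\setminus\Sigma$ over $\delta'$.

Let $f$ be holomorphic on $\Omega'$, and expand it near $T\times\bar\delta$ as $\sum_\alpha c_\alpha(t)y^\alpha$, with $\alpha\in\mathbb Z^k\times\mathbb N^{r-k}$. Put $\alpha^-:=\sum_i\max(-\alpha_i,0)$. The Cauchy estimates give, for each $0<\varepsilon<1$,
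\[
|c_\alpha|\leq C\ \text{ on }\delta,
\qquad
|c_\alpha|\leq C_\varepsilon\varepsilon^{\alpha^-}\ \text{ on }\delta'.
\]
By the two-constants theorem, on each compact subset of $\delta$ we have $|c_\alpha|\leq C'_\varepsilon\varepsilon^{c\alpha^-}$, with $c>0$ independent of $\varepsilon$ and $\alpha$. So the series converges on
\[
\{|y_i|<1\text{ for all }i,\ \ y_1\cdots y_k\neq0\}\times\delta.
\]
Since $\Omega'$ is a domain of holomorphy, it contains this set.

Finitely many such charts cover $\Sigma\cap Y_{t_1}$. The rest of $Y_{t_1}$ is a compact subset of $\Omega$, by Step 2. Therefore $t_1\in S_1$. It follows that $S_1=\tD$ and $\Omega=\tB$.

\step{4. Descent to $B$}
We have shown that $(\bV_1,G^\bullet,Q_1)$ is a polarized variation on all of $\tB$. By (a), the form $\Theta:=-dd^c\log Q_1(\sigma_1,\sigma_1)$ lies between $0$ and $C\kappa_{\tB}^2$. Put $\beta:=-dd^c\log Q_2(w,w)$. By \eqref{eq-product}, the required identity holds on $\tB$.

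A deck transformation $\gamma$ of $\tB\to B$ acts on $\bV$ and fixes $\sigma$. So it preserves the isotypic summand $\bV_1\otimes W_1$. On that summand it acts as the tensor product of a flat isomorphism $\gamma^*\bV_1\cong\bV_1$ and an automorphism of $W_1$. The first factor preserves the line $G^d$, and it preserves $Q_1$ up to a constant. Hence $\Theta$ descends to $B$, and then $\beta$ descends to $\Delta^*$. Finally, $\kappa_{\tB}$ is the pullback of $\kappa_B$.
\end{proof}

\section{Relative semiampleness}\label{sec-semiample}

\subsection{A canonical bundle formula}

In local coordinates in which $\Sigma=\{y_1\cdots y_k=0\}$ and all $|y_i|$ are small, put
\[
\Lambda:=1+\sum_{i\leq k}\log\bigl|\log|y_i|\bigr|.
\]

\begin{lemma}\label{lem-potential}
Let $U$ be a polydisk, and let $\Theta$ be a smooth closed $(1,1)$-form on $U\setminus\Sigma$ with $0\leq\Theta\leq C\kappa_{U\setminus\Sigma}^2$. Then, near the origin, $\Theta=dd^c\tau$ off $\Sigma$, where $\tau$ is plurisubharmonic across $\Sigma$ and $\tau=O(\Lambda)$.
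\end{lemma}

\begin{proof}
Put $\tau_0:=|y|^2-\sum_{i\leq k}\log(-\log|y_i|^2)$. Near the origin, $dd^c\tau_0$ is a metric of Poincar\'e type, so $\Theta\leq C_1dd^c\tau_0$. In particular, $\Theta$ has finite mass. Its trivial extension is closed by the Skoda--El Mir theorem. Let $\tau$ be a local potential of this extension. Then both $\tau$ and $C_1\tau_0-\tau$ have positive $dd^c$, so both are locally bounded above.
\end{proof}

Let $e$ be a frame of $L$ over a coordinate chart $U\subset Y$. It gives a nowhere vanishing section of $\mu^*(\ell K_X)$, and hence a measure $|e|^{2/\ell}$ on $\phi^{-1}(U)$. Define $\psi$ by
\begin{equation}\label{eq-push}
\phi_*\bigl(|e|^{2/\ell}\bigr)=\mathrm e^{-\psi}\,dV(y),
\end{equation}
where $dV$ is the Lebesgue measure. The functions $\psi$ are the weights of a singular metric on $N-K_Y$. By properness, $\mathrm e^{-\psi}$ is locally integrable. On $U\cap B$, the frame $e$ is a holomorphic unit times $\vartheta\otimes(dy)^{\otimes\ell}$. So Proposition~\ref{prop-hodge} gives
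\begin{equation}\label{eq-curv}
dd^c\psi=\Theta+g^*\beta\qquad\text{on }B.
\end{equation}

\begin{proposition}\label{prop-cbf}
After shrinking $\Delta$ around $0$, there is a $\bQ$-divisor $D=\sum d_PP$ supported on $\Sigma$ with the following properties.
\begin{enumerate}[(i)]
\item $d_P<1$ for each $P$. If $P$ is the image under $\phi$ of the strict transform of a prime divisor of $X$, then $d_P\geq0$.
\item $M:=N-K_Y-D$ has a singular metric whose local weights $\tau$ are plurisubharmonic and satisfy $\tau=O(\Lambda)$.
\item If $v$ is a local section of $\cO_Y(\lceil-D\rceil)$, viewed as a meromorphic function, then $|v|^2\mathrm e^{-\psi}$ is locally integrable.
\end{enumerate}
\end{proposition}

\begin{proof}
\step{1. A potential for $\beta$}
Let $j$ be a general small holomorphic disk in $Y$, transverse to a component of $Y_0$ at a general point. We may assume that $g(j(z))=z^b$ and that $j(z)\in B$ for $z\neq0$.

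The pullback of $X_B$ to the punctured disk has a simple normal crossing model, on which $\vartheta$ is meromorphic. The asymptotic formula for fiber integrals \cite[Theorem A]{BJ17}, which needs no K\"ahler assumption, gives $Q(\sigma,\sigma)(j(z))\sim c|z|^{2a}|\log|z||^{a'}$ for some constants $a$, $a'$ and $c>0$.

Let $\tau_j$ be the potential of $j^*\Theta$ given by Lemma~\ref{lem-potential}, and put
\[
\tilde u(z):=-\log Q(\sigma,\sigma)(j(z))+a\log|z|^2-\tau_j(z),
\qquad
u(t):=\frac1b\sum_{z^b=t}\tilde u(z).
\]
On a small punctured disk, we have $dd^cu=\beta$ and $u=O(\log|\log|t||)$. We shrink $\Delta$ accordingly. Near $Y_0$, the function $t\circ g$ is a monomial in $y_1,\ldots,y_k$ times a unit. Hence $u\circ g=O(\Lambda)$.

\step{2. The singularities of $\psi$}
Near a point of $\Sigma$, let $\tau$ be the potential of $\Theta$ given by Lemma~\ref{lem-potential}. By \eqref{eq-curv}, the function $\eta:=\psi-u\circ g-\tau$ is pluriharmonic off $\Sigma$.

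Since $\mathrm e^{-\eta}\leq \mathrm e^{-\psi+C\Lambda}$, the function $|y_1\cdots y_k|^2\mathrm e^{-\eta}$ is integrable. It is also plurisubharmonic off $\Sigma$. The mean value inequality on polydisks with radii $|y_i|/2$, for $i\leq k$, gives $\mathrm e^{-\eta}\leq C|y_1\cdots y_k|^{-4}$.

Thus $-\eta+\log|y_1\cdots y_k|^4$ extends plurisubharmonically across $\Sigma$, and its $dd^c$ is supported on $\Sigma$. By the support theorem, $\eta$ is the sum of $\sum d_i\log|y_i|^2$, with $d_i\in\mathbb R$, and a pluriharmonic function. Absorbing the latter into $\tau$, we get
\begin{equation}\label{eq-weight}
\psi=\tau+u\circ g+\sum_{i\leq k}d_i\log|y_i|^2
=\sum_{i\leq k}d_i\log|y_i|^2+O(\Lambda).
\end{equation}
This formula shows that $d_i$ depends only on the component $\{y_i=0\}$ of $\Sigma$, so it defines $D$. As $u\circ g$ is a global function, the functions $\tau$ are the weights of a metric on $M$. This gives (ii). Assertion (iii) follows from \eqref{eq-weight}, because $d_i+\lceil-d_i\rceil<1$.

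\step{3. The coefficients of $D$}
Let $P=\{y_1=0\}$ near a general point of $P$. By \eqref{eq-weight}, the supremum of the numbers $c$ for which $|y_1|^{-2c}\mathrm e^{-\psi}$ is integrable there equals $1-d_P$.

We can also compute this supremum from \eqref{eq-push}. Take a resolution $Z'$ of $Z$ on which $K_{Z'/X}$ and the pullback of $P$ together have simple normal crossing support. Then
\[
1-d_P=\min_{Q'}\frac{1+a_{Q'}}{m_{Q'}}.
\]
Here $Q'$ runs over the prime divisors of $Z'$ mapping onto $P$. The integer $m_{Q'}\geq1$ is the multiplicity of $Q'$ in the pullback of $P$, and $a_{Q'}\geq0$ is its coefficient in $K_{Z'/X}$. So $d_P$ is rational and less than $1$. If some $Q'$ is not exceptional over $X$, then $a_{Q'}=0$, and hence $d_P\geq0$.
\end{proof}

\subsection{Semiampleness of the canonical bundle}

\begin{theorem}\label{thm-semiample}
Let $\pi:X\to\Delta$ be a degeneration satisfying \textup{(H)}, with $K_X$ nef on $X_0$. Then $K_X$ is $\pi$-semiample over a neighborhood of $0$.
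\end{theorem}

\begin{proof}
We use Propositions~\ref{prop-model} and~\ref{prop-cbf}. From now on in this proof, we shrink $\Delta$ freely around $0$.

\step{1. Nefness of $M$}
Let $H_1$ be a $g$-very ample line bundle with a metric of positive curvature. For divisible $k>0$, the weights $k\tau=O(\Lambda)$ have trivial multiplier ideal. By Theorem~\ref{thm-matsumura},
\[
R^qg_*(K_Y+kM+jH_1)=0\qquad\text{for }q,j\geq1.
\]
By Castelnuovo--Mumford regularity, $K_Y+kM+(r+1)H_1$ is $g$-generated. Letting $k\to\infty$, we find that $M$ has nonnegative degree on each curve in $Y_0$.

\step{2. Finite generation}
Since $N$ is big on the general fiber, the relative Kodaira lemma gives $N\sim_\bQ H+G$, with $H$ a $g$-ample $\bQ$-line bundle and $G\geq0$. Write $D=D^+-D^-$, with $D^\pm\geq0$ having no common component.

For small rational $\varepsilon>0$, the pair $(Y,D^++\varepsilon G)$ is klt near $Y_0$. By Step 1, $M+\varepsilon H$ is ample on $Y_0$, and so it is $g$-ample near $Y_0$. Adding a general effective $\bQ$-divisor in its class, we obtain a klt pair $(Y,\Xi)$ with
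\[
K_Y+\Xi\sim_\bQ K_Y+D^++M+\varepsilon N=(1+\varepsilon)N+D^-.
\]

We claim that adding $D^-$ creates no new sections. Let $k$ be divisible by $\ell$. Let $v$ be a meromorphic section of $kN$ over the preimage of a disk, with poles only along $D^-$. It induces a meromorphic section of $kK_X$.

Suppose that this section has a pole along a prime divisor of $X$. The strict transform of that divisor maps into $\operatorname{Supp}D^-$. By equidimensionality, it maps onto a component of $D^-$. This contradicts Proposition~\ref{prop-cbf}(i). So the induced section is holomorphic on $X$. Hence $\phi^*v$ is holomorphic, and so is $v$.

By the claim and Theorem~\ref{thm-fg}, a Veronese subalgebra of the section algebra of $N$ is finitely generated near $0$. Thus, for some divisible $k$, the relative base ideals of the multiples of $kN$ satisfy $\mathfrak b_{jk}=\mathfrak b_k^j$ along $Y_0$ for all $j\geq1$.

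\step{3. Freeness}
For rational $0<\delta<1$, we have
\[
N\sim_\bQ\bigl((1-\delta)N+\delta H\bigr)+\delta G.
\]
The first term is $g$-ample near $Y_0$, by Proposition~\ref{prop-model}(2). So, for divisible $j$, we have $\mathfrak b_{jk}\supset\cO_Y(-jk\delta G)$ along $Y_0$. This gives
\[
\operatorname{ord}_y\mathfrak b_k\leq k\delta\operatorname{mult}_yG\qquad\text{for each }y\in Y_0.
\]
Letting $\delta\to0$, we see that $kN$ is $g$-generated along $Y_0$. Sections of $\mu^*(kK_X)\cong\phi^*(kN)$ descend to $X$. Therefore $kK_X$ is $\pi$-generated along $X_0$.
\end{proof}

\section{Extension in one-parameter degenerations}\label{sec-extension}

Since $\Delta$ is Stein, we have $H^1(X,mK_X)=H^0(\Delta,R^1\pi_*(mK_X))$. Consider the exact sequence
\[
0\longrightarrow mK_X\xrightarrow{\ t\ }mK_X\longrightarrow mK_X|_{X_0}\longrightarrow0.
\]
It shows that all sections of $mK_X|_{X_0}$ extend to $X$ if and only if $R^1\pi_*(mK_X)$ has no torsion at $0$. In particular, this property is unaffected by shrinking the disk.

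\subsection{Descent of polar parts}

\begin{lemma}\label{lem-polar}
Let $\phi:Z\to Y$ be as in Proposition~\ref{prop-model}\textup{(1)}. Let $f_i$ be meromorphic functions on the members of an open cover of $Z$, such that all $tf_i$ and all $f_i-f_j$ are holomorphic. Then each $y\in Y$ has a neighborhood $U$ and a meromorphic function $v$ on $U$ such that $tv$ is holomorphic and each $f_i-\phi^*v$ is holomorphic over $U$.
\end{lemma}

\begin{proof}
If $y\notin Y_0$, take $v=0$.

\step{1. Smooth points of $(Y_0)_{\rm red}$}
Suppose that $(Y_0)_{\rm red}=\{y_1=0\}$ in a polydisk $U$ around $y$. Let $b$ be divisible by all the multiplicities of the divisor of $\phi^*y_1$. Let $U'\to U$ be the cover $z^b=y_1$, and let $Z'$ be the normalization of $Z\times_UU'$.

The divisor of $z$ on $Z'$ is reduced. Indeed, at a general point of each component of $\{\phi^*y_1=0\}$, we can write $y_1=x^m$ with $m\mid b$, and then $z$ is a coordinate on each branch of $Z'$. The fibers of $Z'\to U'$ are connected, since the general one is connected and $U'$ is normal.

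Suppose that all $z^kf_i$ are holomorphic on $Z'$, for some $k\geq1$. Their restrictions to $\{z=0\}$ glue, because the differences $f_i-f_j$ are holomorphic. The resulting function is constant on the compact connected fibers. So it is the pullback of a continuous function $c$ on $\{z=0\}\subset U'$. The graph of $c$ is analytic by the proper mapping theorem, and hence $c$ is holomorphic.

Extend $c$ to $U'$ independently of $z$. Each $z^kf_i-c$ vanishes on the reduced divisor of $z$, so it is divisible by $z$. Thus subtracting $cz^{-k}$ from all the $f_i$ lowers the order of their poles.

By induction, there is a meromorphic function $v'$ on $U'$ such that each $f_i-v'$ is holomorphic on $Z'$. The average $v$ of $v'$ over the Galois group has the same property, and it descends to $U$. The function $tv$ is holomorphic because its pullback is.

\step{2. Arbitrary points}
Choose a point of $\phi^{-1}(y)$, and an index $i$ such that $f_i$ is defined near it. The fiber has dimension $d$. So $d$ suitable local holomorphic functions cut out a reduced analytic set $T$ through this point that is finite over a neighborhood $U$ of $y$. Each component of $T$ has dimension $\dim Y$ and maps onto $U$.

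Let $v$ be the trace of $f_i|_T$ divided by the degree of $T\to U$. Then $tv$ is holomorphic. Near a smooth point of $(Y_0)_{\rm red}$ in $U$, let $v'$ be the function given by Step 1. Then $v-v'$ is the normalized trace of the holomorphic function $f_i-\phi^*v'$, so it is holomorphic.

Hence each $f_j-\phi^*v$ is holomorphic outside the preimage of the singular locus of $(Y_0)_{\rm red}$. This preimage has codimension at least two, by equidimensionality. The lemma follows since $Z$ is normal.
\end{proof}

\subsection{Extension of pluricanonical sections}

\begin{proposition}\label{prop-canonical}
Let $\pi:X\to\Delta$ be a degeneration satisfying \textup{(H)}, with $K_X$ generated by global sections. Then $R^1\pi_*K_X$ has no torsion at $0$.
\end{proposition}

\begin{proof}
Apply Propositions~\ref{prop-model} and~\ref{prop-cbf} with $\ell=1$, so that $\mu^*K_X\cong\phi^*N$. Put $N':=N+\lceil-D\rceil$. By Proposition~\ref{prop-cbf}(i), $\lceil-D\rceil$ is effective, so $N\subset N'$.

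The line bundle $N'-K_Y=M+\{D\}$ has a metric with the plurisubharmonic weights
\[
\tau+\sum_i\{d_i\}\log|y_i|^2,
\]
where the braces denote fractional parts. Its multiplier ideal is trivial, since $\tau=O(\Lambda)$. By Theorem~\ref{thm-matsumura}, multiplication by $t$ is injective on $H^1(Y,N')$.

Let $s\in H^0(X_0,K_X|_{X_0})$. Choose local holomorphic lifts $s_i$ of $s$ on an open cover of $X$, and put $f_i:=s_i/t$. The differences $f_i-f_j$ are holomorphic. By Lemma~\ref{lem-polar}, there are meromorphic sections $v_a$ of $N$ on an open cover of $Y$ such that all $tv_a$ and all $\mu^*f_i-\phi^*v_a$ are holomorphic.

The differences $v_a-v_b$ form a holomorphic cocycle, whose class is killed by $t$. So its image in $H^1(Y,N')$ vanishes. Therefore there are holomorphic sections $w_a$ of $N'$ such that the $v_a-w_a$ glue to a global meromorphic section $v$ of $N$.

Regard $\phi^*v$ as a meromorphic section of $K_X$. Locally on $Z$, we have
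\[
\phi^*v-\mu^*f_i=(\phi^*v_a-\mu^*f_i)-\phi^*w_a.
\]
The first term is holomorphic. The second is locally square integrable as a top-degree form, by \eqref{eq-push} and Proposition~\ref{prop-cbf}(iii). Since $\mu$ is proper, the meromorphic form $\phi^*v-f_i$ is locally square integrable on $X$. Hence it is holomorphic.

Thus $\tilde s:=t\,\phi^*v$ is holomorphic, and $\tilde s-s_i$ is divisible by $t$ for each $i$. So $\tilde s$ extends $s$.
\end{proof}

\begin{theorem}\label{thm-extension}
Let $\pi:X\to\Delta$ be a degeneration satisfying \textup{(H)}, with $K_X$ nef on $X_0$. Then, for each $m\geq1$, the restriction map $H^0(X,mK_X)\to H^0(X_0,mK_X|_{X_0})$ is surjective.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop-model} and Theorem~\ref{thm-semiample}, after an admissible shrinking there is an $\ell\geq m$ such that $\ell K_X$ is generated by finitely many global sections on all of $X$. Fix $t_0\in S$. A general linear combination of these sections has smooth divisor on $X$, and its restriction to $X_{t_0}$ also has smooth divisor.

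Let $p:\widehat X\to X$ be the associated cyclic cover of degree $\ell$. Then $\widehat X$ is a manifold, and
\[
K_{\widehat X}\cong p^*(\ell K_X),
\qquad
p_*K_{\widehat X}\cong\bigoplus_{j=1}^{\ell}\cO_X(jK_X).
\]
In particular, $K_{\widehat X}$ is generated by global sections. The fibers of $\pi\circ p$ near $t_0$ are smooth and in class $\mathscr C$.

Let $\widehat X\xrightarrow{\hat\pi}R\to\Delta$ be the Stein factorization. Then $R$ is a smooth curve, and each of its components is finite and surjective over $\Delta$. Any point $x\in R$ over $0$ can be joined by an arc to a point over $t_0$. A thin neighborhood of this arc is a disk, and over that disk $\hat\pi$ satisfies the assumptions of Proposition~\ref{prop-canonical}. Hence $R^1\hat\pi_*K_{\widehat X}$ has no torsion at $x$.

Since $p$ and $R\to\Delta$ are finite, the sheaf
\[
R^1(\pi\circ p)_*K_{\widehat X}\cong\bigoplus_{j=1}^\ell R^1\pi_*(jK_X)
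\]
has no torsion at $0$. The summand with $j=m$ gives the assertion.
\end{proof}

Theorems~\ref{thm-semiample} and~\ref{thm-extension} together prove Theorem~\ref{thm-main}.

\subsection{Two examples}

The first example shows that Theorem~\ref{thm-main} applies to degenerations that are not Fujiki.

\begin{example}\label{ex-nonfujiki}
Let $C\to\Delta$ be a family of stable curves with smooth total space, smooth over $\Delta^*$. Assume that its central fiber is $C_1+C_2$, where $C_1$ and $C_2$ are smooth curves of positive genus meeting at one point. Let $X$ be the quotient of the $\mathbb C^*$-bundle associated with $\cO_C(C_1)$ by the subgroup $2^{\mathbb Z}\subset\mathbb C^*$.

The bundle $K_X$ is the pullback of the relatively ample bundle $K_C$, so it is nef on each fiber. For $t\neq0$, the fiber $X_t\cong C_t\times(\mathbb C^*/2^{\mathbb Z})$ is projective. The two components of $X_0$ are principal elliptic bundles of degrees $-1$ and $1$. Their first Betti numbers are odd, so neither is in class $\mathscr C$. Hence $X$ is not bimeromorphic over $\Delta$ to a K\"ahler degeneration.
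\end{example}

The second example uses the torus fibrations of A. Blanchard \cite{Bl56}. It shows that semiampleness of $K_X$ alone does not imply the extension property.

\begin{example}\label{ex-twistor}
Let $\mathcal T=\cO(1)^{\oplus2}/\mathbb Z^4\to\mathbb P^1$ be the twistor family of a two-dimensional torus. Its relative canonical bundle is the pullback of $\cO(-2)$.

Let $C_0$ be a smooth plane quintic, and let $h_0:C_0\to\mathbb P^1$ be the projection from a point $x\in C_0$. Then $K_{C_0}-h_0^*\cO(2)\sim2x$. The Hurwitz space of degree four covers of genus six is irreducible and dominates the moduli space of curves. So, by the Gieseker--Petri theorem and the base-point-free pencil trick, $h_0$ deforms to a family $h:C\to\mathbb P^1$ over $\Delta$ with
\[
H^0\bigl(C_t,K_{C_t}-h_t^*\cO(2)\bigr)=0\qquad\text{for }t\neq0.
\]

Put $X:=C\times_{\mathbb P^1}\mathcal T$. This is a smooth family of threefolds. Its canonical bundle is the pullback of $K_C-h^*\cO(2)$, which has degree two on each $C_t$. So $K_X$ is relatively semiample. Nevertheless, $P_1(X_0)=1$ and $P_1(X_t)=0$ for $t\neq0$.
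\end{example}

\end{document}
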